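\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qn}[1]{[#1]_q}
\newcommand{\pn}[1]{[#1]_p}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\For}{\mathcal F}
\newcommand{\bi}{\mathrm{bi}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\coinv}{\mathrm{coinv}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A $q$-analogue of Postnikov's identity and a generalized hook formula for labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a $q$-analogue of Postnikov's hook length identity, with $\qn{n+1}^{\,n-1}$ in place of $(n+1)^{n-1}$, by a weight-preserving bijection from bicolored binary trees to bicolored forests. We then prove a product formula for increasing forests that allows any degree at each vertex and has a free parameter for each pair of vertices. It yields $q$-analogues of Seo's formulas for $k$-ary trees, forests, and plane forests, and of the edge-weighted hook formula of F\'eray, Goulden, and Lascoux.
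\end{abstract}

\section{Introduction}
Postnikov~\cite{Po} found the identity
\begin{equation}\label{eq:post}
(n+1)^{n-1}=\sum_{\mathfrak b}\frac{n!}{2^n}\prod_{v\in\mathfrak b}\Big(1+\frac1{h(v)}\Big).
\end{equation}
Here $\mathfrak b$ runs through the unlabeled binary trees with $n$ vertices, and the hook length $h(v)$ is the size of the subtree rooted at $v$. Number the vertices $1,\dots,n$ in inorder, and let $r(v)$ be the largest number in that subtree. Write $\qn x=(1-q^x)/(1-q)$, with $[x]_1=x$, and $\qn n!=\qn1\cdots\qn n$. We will show that
\begin{equation}\label{eq:qpost}
\qn{n+1}^{\,n-1}=\sum_{\mathfrak b}\frac{\qn n!}{(1+q)^n}\prod_{v\in\mathfrak b}\frac{\qn{h(v)-1}+(1+q)\,q^{r(v)-1}}{\qn{h(v)}}.
\end{equation}
At $q=1$ this becomes \eqref{eq:post} term by term. For $n=3$, the five trees give
\[
\qn4^2=\frac{\qn4}{\qn2^2}\Big(\qn3+q\qn3+q^2\qn2^2+q(1+q^2+q^3)+q^2(1+q^2+q^3)\Big),
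\]
which deforms $16=3+3+4+3+3$.

Seo~\cite{Seo} proved \eqref{eq:post} by a bijection from a set $\D_n$ of bicolored binary trees to the set $\For_n^{\bi}$ of bicolored forests. He also obtained product formulas counting $k$-ary trees, forests, and plane forests by proper vertices. Related formulas and refinements are in~\cite{DL,GS,SS}. Liu~\cite{Liu} treated prescribed degrees, Han~\cite{Han} found versions with hook lengths in the exponents, and Biane and Josuat-Verg\`es~\cite{BJV} gave a multivariate version. F\'eray, Goulden, and Lascoux~\cite{FGL} proved a formula for unordered increasing trees with one parameter for each pair of vertices.

The $q$-hook formula of Bj\"orner and Wachs~\cite{BW} concerns the labelings of a single forest. The $q$-deformation of mixed Eulerian numbers by Nadeau and Tewari~\cite{NT} leads to $(\qn n!/n!)(n+1)^{n-1}$, in which Cayley's number is not deformed. We know of no earlier identity like \eqref{eq:qpost}. Its form was suggested by the $q$-Abel--Rothe identities of Johnson~\cite{Jo} and Schlosser~\cite{Sc}.

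In section~\ref{sec:obj} we interpret the terms of \eqref{eq:qpost} by labeled trees. In section~\ref{sec:bij} we construct a bijection from $\D_n$ to $\For_n^{\bi}$ that proves \eqref{eq:qpost}. Section~\ref{sec:gen} contains our most general result, Theorem~\ref{thm:main}, which is proved by induction and not by a bijection. From it we derive $q$-analogues for every degree sequence, for the formula of~\cite{FGL} with all its parameters, and for each of Seo's three families.

\section{Combinatorial objects for the hook products}\label{sec:obj}
Let $[n]=\{1,\dots,n\}$; a $q$-number always carries a subscript. A {\em shape} is a finite sequence of unlabeled plane trees in which some childless nodes may be declared {\em slots}. The other nodes are its {\em vertices}. We view a $k$-ary tree as a shape by putting a slot in place of each missing child, so the empty tree is a single slot.

Every vertex counts as its own descendant. Let $h(v)$ be the number of vertices that descend from $v$, and let $L(v)$ be the number of slots that precede $v$ in preorder. In a binary tree, $r(v)=L(v)+h(v)$. We say that $u$ is {\em left of} $v$ if $u$ precedes $v$ in preorder and is not an ancestor of $v$.

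A {\em labeling} is a bijection $\omega$ from the vertices to $[n]$. A vertex is {\em proper} if no descendant has a smaller label, and $\pv$ counts the proper vertices. The labeling is {\em increasing} if all vertices are proper. A {\em coinversion} is a pair $(u,v)$ with $u$ before $v$ in preorder and $\omega(u)<\omega(v)$. Let $\coinv(\omega)$ be the number of coinversions. Put
\[
R(v)=\{u : v\text{ is left of }u,\ \omega(v)<\omega(u)\},\qquad \cross(\omega)=\sum_v|R(v)|.
\]

The next lemma is a weighted form of the formula of~\cite{BW}. When vertices have masses, $m(K)$ denotes the total mass of a set $K$.

\begin{lemma}\label{lem:inc}
Give each vertex of a shape a positive mass. Let $H(v)$ be the total mass of the descendants of $v$, and let $M(v)$ be the total mass of the vertices with label at least $\omega(v)$. Then
\[
\sum_{\omega\text{ increasing}}\ \prod_v\frac{q^{m(R(v))}\qn{H(v)}}{\qn{M(v)}}=1 .
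\]
In particular, $\sum_{\omega\text{ increasing}}q^{\cross(\omega)}=\qn n!/\prod_v\qn{h(v)}$.
\end{lemma}
\begin{proof}
Let the trees have masses $H_1,\dots,H_\ell$. If the label $1$ is on the $j$th root, its factor is $q^{H_{j+1}+\dots+H_\ell}\qn{H_j}/\qn{H_1+\dots+H_\ell}$, and these numbers add up to $1$. The other factors are those of the shape with that root deleted, so induction applies. For the last assertion, take all masses equal to $1$.
\end{proof}

Call a labeling {\em sorted} if the trees, and the subtrees under each vertex, occur in increasing order of their least labels.

\begin{lemma}\label{lem:all}
For any shape with $n$ vertices and any weights $z_v$,
\begin{align*}
\sum_\omega p^{\coinv(\omega)}\prod_{v\text{ proper}}z_v
&=\sum_{\omega\text{ increasing}}p^{\cross(\omega)}\prod_v\big(\pn{h(v)-1}+p^{h(v)-1}z_v\big)\\
&=\pn n!\,\prod_v\frac{\pn{h(v)-1}+p^{h(v)-1}z_v}{\pn{h(v)}}.
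\end{align*}
For shapes without slots, the first equality also holds with both sums restricted to sorted labelings.
\end{lemma}
\begin{proof}
Given $\omega$, let $e_v$ count the descendants of $v$ with a larger label than $v$. Thus $v$ is proper exactly when $e_v=h(v)-1$. Define an increasing labeling $\omega'$ recursively. Each tree keeps its set of labels, and its root takes the least of them. The sequence of subtrees under that root is treated in the same way, using the relative order given by $\omega$, and then receives the remaining labels in an order-preserving way.

By induction, $\omega\mapsto(\omega',(e_v))$ is a bijection onto the pairs with $\omega'$ increasing and $0\le e_v<h(v)$, and $\omega$ is sorted if and only if $\omega'$ is. The number of coinversions between two different trees depends only on their label sets. So the same induction gives $\coinv(\omega)=\cross(\omega')+\sum_v e_v$. Summing over the $e_v$ proves the first equality, and Lemma~\ref{lem:inc} gives the second.
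\end{proof}

For a labeled sequence $F$ of $k$-ary trees, where $k\ge2$, define
\[
\st(F)=(k-1)\,\coinv(F)+\sum_{v\text{ proper}}L(v).
\]
Following~\cite{Seo}, let $\D_n$ consist of the binary trees on $[n]$ with black and white vertices in which only proper vertices may be white. Let $\For_n$ be the set of unordered rooted forests on $[n]$, and let $\For_n^{\bi}$ consist of these forests with arbitrary black and white colorings. Write $\wh$ for the number of white vertices. Lemma~\ref{lem:all}, with $p=q$ and $z_v=(1+q)q^{L(v)}$, shows that \eqref{eq:qpost} is equivalent to
\begin{equation}\label{eq:D}
\sum_{D\in\D_n}q^{\st(D)+\wh(D)}=(1+q)^n\,\qn{n+1}^{\,n-1}.
\end{equation}

\section{A bijection}\label{sec:bij}
We repeatedly delete the root above the smallest label, as in~\cite{Liu}. There the trees are then rotated cyclically. This does not preserve $\st$, so we keep the trees in place and relabel them.

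Fix $k\ge2$. Let $\A_{n,\ell}$ be the set of sequences of $\ell$ possibly empty $k$-ary trees, labeled by $[n]$. For $0\le j<\ell$, let $\A^j_{n,\ell}$ be the subset in which exactly $j$ trees precede the tree containing $1$.

Take $n\ge2$ and $F\in\A^j_{n,\ell}$, and let $\rho$ be the root of the tree containing $1$. Deleting $\rho$ leaves $\ell'=\ell+k-1$ trees. We define $\psi(F)$ in two cases.
\begin{enumerate}
\item If $\rho=1$, delete $\rho$ and lower all labels by one. Call the result $F'$ and put $\psi(F)=F'$.
\item If $\rho\ne1$, form a word by writing, for each label $2,\dots,n$ in turn, the letter $\mathsf X$, $\mathsf O$, or $\mathsf Y$ according as that vertex precedes, equals, or follows $\rho$ in preorder. Reverse the subword of the letters $\mathsf X$ and $\mathsf O$, leaving each $\mathsf Y$ in place. Let $e$ be the number of letters that now follow $\mathsf O$. Erase $\mathsf O$, and number the remaining positions $2,\dots,n-1$.

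Now delete $\rho$ and keep the label $1$ where it is. Label the vertices that preceded $\rho$ by the positions of $\mathsf X$, and the other vertices by the positions of $\mathsf Y$, preserving the relative order within each group. Call the result $F'$ and put $\psi(F)=(F',e)$.
\end{enumerate}
For example, $\mathsf{XOYXXY}$ becomes $\mathsf{XXYOXY}$, which gives $e=2$ and the word $\mathsf{XXYXY}$.

\begin{lemma}\label{lem:psi}
The map $\psi$ is a bijection
\[
\A^j_{n,\ell}\longrightarrow \A_{n-1,\ell'}\ \sqcup\ \bigsqcup_{c=0}^{k-1}\big(\A^{j+c}_{n-1,\ell'}\times\{0,\dots,n-2\}\big).
\]
In case 1, $\pv(F)=\pv(F')+1$ and $\st(F)=\st(F')+j+(k-1)(n-1)$. In case 2, $\pv(F)=\pv(F')$ and $\st(F)=\st(F')+(k-1)e$.
\end{lemma}
\begin{proof}
To invert $\psi$, join the trees $j+1,\dots,j+k$ of $F'$ under a new root. In case 1 this root gets the smallest label. In case 2, read off the word in $\mathsf X$ and $\mathsf Y$, insert $\mathsf O$ before its last $e$ letters, and undo the reversal.

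The slots are unchanged, and so is the relative order of labels in each surviving tree. Hence each surviving vertex $v$ keeps $L(v)$ and stays proper or improper.

In case 1, let $\alpha$ be the number of vertices in the first $j$ trees. Then $\rho$ is proper, has $L(\rho)=j+(k-1)\alpha$, and lies in $n-1-\alpha$ coinversions. This gives the stated change in $\st$.

In case 2, $\rho$ is improper. The coinversions among the vertices before $\rho$, and those among the vertices after $\rho$, are unchanged. The remaining coinversions of $F$ do not involve $1$. They correspond to the subsequences $\mathsf{XY}$, $\mathsf{OY}$, and $\mathsf{XO}$ of the original word. The reversal preserves the combined number of $\mathsf{XY}$ and $\mathsf{OY}$, and turns each $\mathsf{XO}$ into $\mathsf{OX}$. In the new word there are $e$ subsequences $\mathsf{OX}$ or $\mathsf{OY}$, and the subsequences $\mathsf{XY}$ are the remaining coinversions of $F'$. Thus $\coinv(F)=\coinv(F')+e$.
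\end{proof}

Iterate $\psi$ until one vertex remains. At the step from $i+1$ vertices to $i$ vertices, record one of the following symbols.
\begin{itemize}
\item In case 1, record the number $j'$ of trees of $F'$ before the one containing $1$. Here $0\le j'<\ell+(k-1)(n-i)$. Its weight is $(k-1)i+j'$.
\item In case 2, record $(c,e)$, where $0\le c<k$ and $0\le e<i$. Its weight is $c+(k-1)e$.
\end{itemize}
By Lemma~\ref{lem:psi}, this is a bijection from $\A^j_{n,\ell}$ to the set of all such sequences of $n-1$ symbols. At each step $\st-j$ drops by the weight of the symbol, and $\st-j=0$ when one vertex remains. So $\st(F)$ equals $j$ plus the total weight, and $\pv(F)-1$ counts the symbols of the first kind. Together with Lemma~\ref{lem:all}, this proves the following.

\begin{theorem}[$k$-ary trees]\label{thm:kary}
Let $n,\ell\ge1$ and $p=q^{k-1}$. Then
\begin{align*}
\sum_{F\in\A_{n,\ell}}t^{\pv(F)}q^{\st(F)}
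&=\pn n!\sum_{\mathfrak f}\prod_{v\in\mathfrak f}\frac{\pn{h(v)-1}+t\,p^{h(v)-1}q^{L(v)}}{\pn{h(v)}}\\
&=t\,\qn\ell\prod_{i=1}^{n-1}\Big(\qn k\pn i+t\,p^i\,\qn{\ell+(k-1)(n-i)}\Big),
\end{align*}
where $\mathfrak f$ runs through the sequences of $\ell$ unlabeled $k$-ary trees with $n$ vertices in all.
\end{theorem}

The case $q=\ell=1$ is Seo's formula for $k$-ary trees. We now return to $\D_n$. In a forest on $[n]$, let $\pa(v)$ be the parent of $v$, with $\pa(v)=0$ for a root.

\begin{theorem}\label{thm:bij}
There is an explicit bijection $D\mapsto F$ from $\D_n$ to $\For_n^{\bi}$ such that
\[
\st(D)+\wh(D)=\sum_{v=1}^n\pa_F(v)+\wh(F).
\]
Both statistics have generating function $(1+q)^n\qn{n+1}^{\,n-1}$. Hence \eqref{eq:D} and \eqref{eq:qpost} hold.
\end{theorem}
\begin{proof}
Encode $D$ as above with $k=2$ and $\ell=1$, letting the surviving vertices keep their colors. Write $0$ for black and $1$ for white. For $1\le i<n$, put
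\[
(\varepsilon_i,x_i)=\begin{cases}(\text{color of }\rho,\ i+j')&\text{in case 1},\\ (c,e)&\text{in case 2},\end{cases}
\]
and let $\varepsilon_n$ be the color of the last vertex. In case 1, $x_i$ ranges over $\{i,\dots,n\}$. In case 2 it ranges over $\{0,\dots,i-1\}$, and the deleted vertex is necessarily black. We obtain a bijection
\[
\D_n\longrightarrow\{0,1\}^n\times\{0,\dots,n\}^{n-1}
\]
under which $\st(D)+\wh(D)=\sum\varepsilon_i+\sum x_i$.

Take the tree on $\{0,\dots,n\}$ with Pr\"ufer code $(x_1,\dots,x_{n-1})$. Root it at $0$, delete $0$, and give each vertex $i$ the color $\varepsilon_i$. This is $F$. A vertex $v\ge1$ occurs in the code once for each of its children, so $\sum x_i=\sum_v\pa_F(v)$.
\end{proof}

\section{Generalized formulas}\label{sec:gen}
In this section $q>0$ and all other parameters are real. Let $S$ be a finite set of positive integers, called labels, and give each $v\in S$ a mass $m_v\ge0$. For $K\subseteq S$ write $K_{<u}=\{w\in K:w<u\}$, and similarly $K_{\le u}$ and $K_{>u}$. A function on the subsets of $S$ is {\em $q$-affine} if it has the form
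\[
f(K)=y_0+\sum_{u\in K}y_u\,q^{m(K_{<u})}.
\]
For example, $y_0=0$ and $y_u=\qn{m_u}$ give $f(K)=\qn{m(K)}$.

\begin{lemma}\label{lem:aff}
Let $f$ be $q$-affine on $S$, and let $I$ and $B$ be disjoint subsets of $S$. Then $K\mapsto f(K\cup B)$ is $q$-affine on $I$.
\end{lemma}
\begin{proof}
The term of $u\in K$ is multiplied by the constant $q^{m(B_{<u})}$. The term of $u\in B$ is a constant multiple of
\[
q^{m(K_{<u})}=1+\sum_{w\in K_{<u}}(q^{m_w}-1)\,q^{m(K_{<w})}.\qedhere
\]
\end{proof}

We treat all kinds of trees at once by giving widths to the slots. A {\em growth rule} assigns to each label $v$ and each $w>0$ a finite sequence of positive numbers with sum $w+m_v$. In this sequence, a nonempty block of consecutive terms is {\em marked}.

Start with an interval $(0,\ell)$, where $\ell>0$, divided into finitely many slots. The endpoints of the slots are called {\em cuts}. Insert the labels in increasing order. To insert $v$, choose a slot, say of width $w$, and replace it by a vertex $v$ whose children are slots with the widths given by the rule. The slots further right move by $m_v$. The outcome is an increasingly labeled shape $G$, which determines all the choices made.

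Let $(a_v,b_v)$ be the slot chosen for $v$. Let $(\alpha_v,\beta_v)$ be the interval covered by the marked children of $v$ just after its insertion. For a cut $c$ at that moment, let $K_v(c)\subseteq S_{>v}$ be the set of labels that grow out of the slots to the right of $c$. For each $v$, fix a number $t_v$ and a $q$-affine function $f_v$ on $S_{>v}$, and define
\begin{equation}\label{eq:W}
W_v=\big(\qn{b_v}-\qn{a_v}\big)\left(t_v+\frac{f_v(K_v(\alpha_v))-f_v(K_v(\beta_v))}{\qn{\beta_v}-\qn{\alpha_v}}\right).
\end{equation}
For a function $X$ of $G$, put $\av X=\sum_G X(G)\prod_{v\in S}W_v$. We will prove that
\begin{equation}\label{eq:main}
\av1=\prod_{v\in S}\qn{\ell+m(S_{<v})}\left(t_v+\frac{f_v(S_{>v})-f_v(\emptyset)}{\qn{\ell+m(S_{\le v})}}\right).
\end{equation}

The induction needs a companion statement. For an initial cut $c$, let $K(c)$ be the set of labels in the trees to the right of $c$. For a $q$-affine function $f$ on $S$, put
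\[
x_c=\frac{\qn c}{\qn\ell},\qquad \tilde f(c)=f(K(c))-(1-x_c)f(S)-x_c\,f(\emptyset).
\]
Note that $\tilde f(0)=\tilde f(\ell)=0$. The companion statement is
\begin{equation}\label{eq:mean}
\av{\tilde f(c)}=0\quad\text{for every $q$-affine $f$ and every initial cut $c$.}
\end{equation}

We first show that these two statements determine the second moments up to one constant. The argument adapts the usual computation of the covariance of a harness, that is, a process with linear two-sided regressions; see~\cite{BMW}.

\begin{lemma}\label{lem:cov}
Suppose that \eqref{eq:main} and \eqref{eq:mean} hold whenever there are at most $n$ labels. Fix $S$ with $|S|\le n$, together with $\ell$, the rule, and all $m_v,t_v,f_v$. Let $f$ and $g$ be $q$-affine on $S$. Then there is a number $\kappa$, independent of the initial subdivision of $(0,\ell)$, such that for all initial cuts $c\le d$,
\[
\av{\tilde f(c)\,\tilde g(d)}=\av{\tilde g(c)\,\tilde f(d)}=\kappa\,x_c\,(1-x_d).
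\]
\end{lemma}
\begin{proof}
Consider two initial cuts $a<b$, and fix all trees outside $(a,b)$. Let $J$ and $B$ be their label sets on the left and on the right, and let $I=S\setminus(J\cup B)$. The trees inside $(a,b)$ then form a growth process with label set $I$ and initial width $b-a$.

For $v\notin I$, the weight $W_v$ depends on the inner trees only through the set $I$, so it is constant. For $v\in I$, the four endpoints in \eqref{eq:W} are those of the inner process shifted by $\sigma_v=a+m(J_{<v})$. This multiplies both differences of $q$-numbers by $q^{\sigma_v}$. The sets $K_v$ are those of the inner process together with $B_{>v}$. Hence $W_v$ is the weight of $v$ in the inner process with parameters $q^{\sigma_v}t_v$ and $f_v(\,\cdot\,\cup B_{>v})$. By Lemma~\ref{lem:aff}, both \eqref{eq:main} and \eqref{eq:mean} apply to the inner process.

The claim is trivial if $c=0$ or $d=\ell$, so let $0<c\le d<\ell$. Put $C(c)=\av{\tilde f(c)\tilde g(c)}$. Fix the trees to the right of $d$, and apply \eqref{eq:mean} on $(0,d)$ to $f(\,\cdot\,\cup K(d))$. In the sum over the remaining trees, we may then replace $f(K(c))$ by
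\[
\Big(1-\frac{x_c}{x_d}\Big)f(S)+\frac{x_c}{x_d}f(K(d)).
\]
Equivalently, we may replace $\tilde f(c)$ by $(x_c/x_d)\tilde f(d)$.

Next, fix instead the trees to the left of $c$, and apply \eqref{eq:mean} on $(c,\ell)$ to $g$. Since $\qn{d-c}/\qn{\ell-c}=(x_d-x_c)/(1-x_c)$, we may replace $\tilde g(d)$ by $\frac{1-x_d}{1-x_c}\tilde g(c)$. The two replacements give
\[
\av{\tilde f(c)\,\tilde g(d)}=\frac{x_c}{x_d}\,C(d)=\frac{1-x_d}{1-x_c}\,C(c),
\]
and the same holds with $f$ and $g$ exchanged. So $\kappa=C(c)/(x_c(1-x_c))$ has the same value at all interior cuts of one subdivision, and the stated formula follows.

Finally, the total weight of the $G$ with a given set $K(c)$ is the product of a sum on $(0,c)$ and a sum on $(c,\ell)$. By \eqref{eq:main}, neither sum depends on the other cuts. Hence $C(c)$ does not depend on them either. Any two points of $(0,\ell)$ are cuts of a common subdivision, so one $\kappa$ serves for all subdivisions.
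\end{proof}

\begin{theorem}\label{thm:main}
Formulas \eqref{eq:main} and \eqref{eq:mean} hold for every growth rule, every initial subdivision, and all choices of $m_v$, $t_v$, and $q$-affine $f_v$.
\end{theorem}
\begin{proof}
We use induction on $|S|$. Both statements are trivial for $S=\emptyset$. Otherwise we may assume that $\min S=1$. Put
\[
S'=S\setminus\{1\},\qquad m=m_1,\qquad f=f_1,\qquad \ell'=\ell+m.
\]
Once $1$ has been inserted, the rest of $G$ is a growth process with label set $S'$ on some subdivision of $(0,\ell')$. Below, $K'(c)$, $x'_c=\qn c/\qn{\ell'}$, and all tildes refer to that process. By induction, its total weight $Z'$ does not depend on the subdivision.

Suppose that $1$ goes into the slot $(a,b)$ and has marked interval $(\alpha,\beta)$. With $\delta=\qn b-\qn a$, we have
\[
W_1=\delta\left(\tau+\frac{\tilde f(\alpha)-\tilde f(\beta)}{\qn\beta-\qn\alpha}\right),\qquad \tau=t_1+\frac{f(S')-f(\emptyset)}{\qn{\ell'}}.
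\]
By \eqref{eq:mean} for $S'$, this slot contributes $\delta\tau Z'$ to $\av1$. The numbers $\delta$ add up to $\qn\ell$. Thus $\av1=\qn\ell\,\tau Z'$, which is \eqref{eq:main}.

Now let $g$ be $q$-affine on $S$, and let $c$ be an initial cut. We may assume that $g(\emptyset)=0$. The restriction of $g$ to $S'$ is $q$-affine, and
\[
g(\{1\}\cup K)=y+q^m g(K)\quad\text{for }K\subseteq S',\qquad\text{where }y=g(\{1\}).
\]
Let $\kappa$ be the constant of Lemma~\ref{lem:cov} for $f$ and $g$ on $S'$. It is the same for every choice of slot. We compute the contribution of each slot to $\av{g(K(c))}$, using that lemma and \eqref{eq:mean} for $S'$.

If $b\le c$, then $K(c)=K'(c+m)$ and $\alpha<\beta\le c+m$. The contribution is
\[
\delta\,(1-x'_{c+m})\Big(\tau Z'\,g(S')-\frac{\kappa}{\qn{\ell'}}\Big).
\]
If $a\ge c$, then $K(c)=\{1\}\cup K'(c)$ and $c\le\alpha<\beta$. The contribution is
\[
\delta\Big(\tau Z'\big(y+q^m(1-x'_c)\,g(S')\big)+q^m x'_c\,\frac{\kappa}{\qn{\ell'}}\Big).
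\]
The numbers $\delta$ add up to $\qn c$ in the first case and to $\qn\ell-\qn c$ in the second. Since $\qn{\ell+m}-\qn{c+m}=q^m(\qn\ell-\qn c)$, we have
\[
\qn c\,(1-x'_{c+m})=q^m x'_c\,\big(\qn\ell-\qn c\big).
\]
So the terms containing $\kappa$ cancel, and what remains is
\[
\av{g(K(c))}=\big(\qn\ell-\qn c\big)\,\tau Z'\,\big(y+q^mg(S')\big)=(1-x_c)\,g(S)\,\av1 .
\]
This is \eqref{eq:mean}.
\end{proof}

When all $f_v$ vanish, the weights are those of a $q$-P\'olya urn (see~\cite{GO}) and \eqref{eq:main} is immediate. The content of the theorem lies in the terms $f_v$, which depend on labels inserted after $v$.

We now specialize, with $S=[n]$. In an increasing forest let $D(v)$ be the set of descendants of $v$ other than $v$, and let $R(v)$ be as in section~\ref{sec:obj}. Given numbers $y_{vu}$ for $v<u$, put
\begin{gather*}
f_v(K)=\sum_{u\in K}y_{vu}\,q^{m(K_{<u})},\qquad Y_v=f_v(\{v+1,\dots,n\}),\\
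\Delta_v=f_v\big(D(v)\cup R(v)\big)-f_v\big(R(v)\big).
\end{gather*}
At $q=1$, $\Delta_v$ is the weighted hook $\sum_{u\in D(v)}y_{vu}$.

\begin{theorem}[prescribed degrees]\label{thm:deg}
Let $\ell,d_1,\dots,d_n$ be positive integers, and put $m_v=d_v-1$. Then
\[
\sum_G\prod_{v=1}^n\big(t_v\,q^{s(v)}+\Delta_v\big)
=t_n\qn\ell\prod_{v=1}^{n-1}\Big(t_v\qn{\ell+m_1+\dots+m_v}+\qn{d_v}Y_v\Big).
\]
The sum is over the increasingly labeled shapes on $[n]$ with $\ell$ trees in which $v$ has $d_v$ children, slots included, and
\[
s(v)=L(v)-m(\{u>v:u\text{ is left of }v\}).
\]
\end{theorem}
\begin{proof}
Start with $\ell$ slots of width $1$, and let the rule for $v$ produce $d_v$ equal parts, all marked. Every slot then has width $1$. Each later insertion of a label $u$ left of $v$ adds $m_u$ slots before $v$, so $a_v=\alpha_v=s(v)$. Also $K_v(\beta_v)=R(v)$ and $K_v(\alpha_v)=D(v)\cup R(v)$. Apply \eqref{eq:main} with $\qn{d_v}f_v$ in place of $f_v$.
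\end{proof}

For $d_v=k$, take $p=q^{k-1}$, $y_{vu}=1$, and $t_v=tp^{n-v}$. The factor of $v$ becomes
\[
p^{|R(v)|}\big(\pn{h(v)-1}+t\,p^{h(v)-1}q^{L(v)}\big),
\]
so Lemma~\ref{lem:all} gives a second proof of Theorem~\ref{thm:kary}.

For $q=1$, take $t_v=1$ and $y_{vu}=(d_v+x)/d_v$, and let $N=\ell+\sum m_v$ be the number of slots. Order the given degrees at random. Whatever $d_1,\dots,d_{v-1}$ are, the $v$th factor of the product on the right has conditional mean $N+(n-v)(1+x)$. Summing over all orders therefore recovers Liu's formula~\cite{Liu}.

For general $q$, the sum over unlabeled shapes is a coefficient of an infinite product.

\begin{theorem}[arbitrary degree weights]
Let $0<q<1$, and let $N>\ell\ge1$ be integers. Put
\[
A(z)=\sum_{d\ge2}A_d\qn d\,z^{d-1},\qquad T(z)=\sum_{d\ge2}T_d\,z^{d-1}.
\]
Let $\mathfrak f$ run through the shapes with $\ell$ trees and $N$ slots in which each vertex $v$ has $d(v)\ge2$ children. Let $H(v)+1$ be the number of slots below $v$, and put $\eta(v)=H(v)+1-d(v)$. Then
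\[
\sum_{\mathfrak f}\prod_{v}\frac{A_{d(v)}\qn{\eta(v)}+T_{d(v)}\,q^{L(v)+\eta(v)}}{\qn{H(v)}}
=\frac{\qn\ell}{\qn N}\,[z^{N-\ell}]\prod_{i\ge0}\frac{1-A(q^iz)+T(q^iz)}{1-A(q^iz)+q^N\,T(q^iz)}.
\]
\end{theorem}
\begin{proof}
Give $v$ the mass $d(v)-1$, multiply the term of $\mathfrak f$ by the identity of Lemma~\ref{lem:inc}, and group the labeled shapes by $(d_1,\dots,d_n)$. Put $M_v=m_v+\dots+m_n$, and apply Theorem~\ref{thm:deg} with $y_{vu}=A_{d_v}\qn{m_u}$ and $t_v=T_{d_v}q^{M_{v+1}}$. The left side becomes $\varphi_{N-\ell}\,\qn\ell/\qn N$, where
\[
\varphi_j=\sum\ \prod_{v}\frac{T_{d_v}\big(\qn N-\qn{M_{v+1}}\big)+A_{d_v}\qn{d_v}\qn{M_{v+1}}}{\qn{M_v}}
\]
is summed over all compositions $(m_1,\dots,m_n)$ of $j$, and $\varphi_0=1$. Keep $N$ fixed and put $\varphi(z)=\sum_j\varphi_jz^j$. Splitting off the first part of a composition gives
\[
\varphi(z)-\varphi(qz)=(1-q^N)\,T(z)\,\varphi(z)+\big(A(z)-T(z)\big)\big(\varphi(z)-\varphi(qz)\big).
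\]
Solve for $\varphi(z)/\varphi(qz)$ and iterate.
\end{proof}

We turn to Seo's other two families. We draw an unordered forest so that its labeling is sorted, and we let $\lambda(v)$ be the number of vertices left of $v$.

\begin{theorem}[forests]
Let $n\ge1$.
\begin{enumerate}
\item Let $m_0,\dots,m_n>0$, and put $s(v)=m(\{u<v:u\text{ is left of }v\})$. Summing over the increasing forests $F\in\For_n$, we have
\begin{multline*}
\sum_F\prod_{v=1}^n\qn{m_{\pa(v)}}\big(t_v\,q^{s(v)}+\Delta_v\big)\\
=t_n\qn{m_0}\prod_{v=1}^{n-1}\Big(t_v\qn{m_0+\dots+m_v}+\qn{m_v}Y_v\Big).
\end{multline*}
\item Let $\mathrm{tree}(F)$ be the number of trees of $F$. Then
\begin{multline*}
\sum_{F\in\For_n}\gamma^{\mathrm{tree}(F)}\,t^{\pv(F)}\,q^{\coinv(F)+\sum_{v\text{ proper}}\lambda(v)}\\
=t\gamma\prod_{i=1}^{n-1}\big(\qn i+t\,q^i\qn{n-i}+t\gamma\,q^n\big).
\end{multline*}
\end{enumerate}
\end{theorem}
\begin{proof}
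Start with one slot of width $m_0$, and use the rule $w\mapsto(m_v,w)$ with the first part marked. The marked slot receives the first child of $v$, and the other slot receives its next sibling. At any moment, each vertex $u$ already present, including a virtual root $0$, has exactly one slot awaiting its next child. This slot has width $m_u$, and the slots occur in the postorder of their owners. Hence
\[
a_v=\alpha_v=s(v),\qquad b_v-a_v=m_{\pa(v)},\qquad \beta_v-\alpha_v=m_v .
\]
Again $K_v(\beta_v)=R(v)$ and $K_v(\alpha_v)=D(v)\cup R(v)$. Part 1 is \eqref{eq:main} with $\qn{m_v}f_v$ in place of $f_v$.

For part 2, take $m_1=\dots=m_n=1$, $\gamma=\qn{m_0}$, $y_{vu}=1$, and $t_v=tq^{n-v}$. Then
\[
t_v\,q^{s(v)}+\Delta_v=q^{|R(v)|}\big(\qn{h(v)-1}+t\,q^{h(v)-1+\lambda(v)}\big).
\]
Apply Lemma~\ref{lem:all} for sorted labelings. Both sides are polynomials in $\gamma$, so the identity holds for all $\gamma$.
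\end{proof}

At $q=1$, part 1 is the main theorem of~\cite{FGL}. Part 2 then becomes the refinement of Cayley's formula by Gessel and Seo~\cite{GS}, and its case $\gamma=1$ is Seo's formula for forests.

\begin{theorem}[plane forests]
Write a plane forest as a word of matched parentheses, and let $o(v)$ be the number of symbols before the opening parenthesis of $v$. Summing over all plane forests $F$ on $[n]$, where $n\ge1$, we have
\[
\sum_F t^{\pv(F)}\,q^{2\,\coinv(F)+\sum_{v\text{ proper}}o(v)}
=t\prod_{i=1}^{n-1}\big(q\,[i]_{q^2}+t\,q^{2i}\,\qn{2(n-i)+1}\big).
\]
\end{theorem}
\begin{proof}
An increasing plane forest is built by inserting pairs of adjacent parentheses into the gaps of the word, including its two ends. Each insertion turns one gap into three. So we start with one slot of width $1$, put $m_v=2$, and use three equal parts with the middle one marked. Then
\[
a_v=o(v)-2\,|\{u>v:u\text{ is left of }v\}|,\qquad \alpha_v=a_v+1,
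\]
and the sets $K_v$ are as before. Take $p=q^2$, $t_v=tp^{n-v}$, and the $q$-affine function $f_v(K)=q\,\pn{\,|K|\,}$. We get
\[
W_v=p^{|R(v)|}\big(\pn{h(v)-1}+t\,p^{h(v)-1}q^{o(v)}\big).
\]
The result follows from \eqref{eq:main} and Lemma~\ref{lem:all}.
\end{proof}

At $q=1$ this is Seo's formula for plane forests.

\end{document}
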